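\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\title[Sharp affine Adams inequalities]{Sharp affine Adams inequalities in $W^{m,\frac nm}(\R^n)$ for arbitrary integer $m$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Adams type inequalities, affine Sobolev inequalities, exact growth, centroid bodies, rearrangement.}

\begin{abstract}
We prove affine invariant Adams inequalities at the critical exponent for every order $m<n$. They hold on sets of finite measure and on the whole of $\R^n$, where we also obtain the exact growth condition. This extends the affine Moser--Trudinger inequality of Cianchi, Lutwak, Yang and Zhang to higher derivatives. The sharp exponent is determined by the least affine energy of a logarithmic singularity. When $n=2m$ we show that it equals Adams' constant $(4\pi)^m m!$, so in this case our results strengthen the inequalities of Adams, Ruf--Sani and Lam--Lu with no loss in the exponent. For a second affine energy we find the sharp exponent in closed form for all $m$ and $n$.
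\end{abstract}
\maketitle

\section{Introduction}

Let $1\le m<n$ be integers, and put $p=\frac nm$ and $p'=\frac n{n-m}$. We write $S$ for the unit sphere of $\R^n$, $\omega_{n-1}$ for its area, and $\sigma_n$ for the volume of the unit ball. Functions in $W^{m,p}(\R^n)$ may be unbounded, but they are exponentially integrable. For $m=1$ the best exponent in Trudinger's embedding \cite{Tru} was found by Moser \cite{Mo}, and Adams \cite{A} treated all orders. Let $\nabla^m=\Delta^{m/2}$ for even $m$ and $\nabla^m=\nabla\Delta^{(m-1)/2}$ for odd $m$.

\medskip\noindent\textbf{Theorem A.} \textit{There is an explicit number $\beta(n,m)$ such that, for every bounded domain $\Omega\subset\R^n$,}
\[
\sup_{u\in W_0^{m,p}(\Omega),\ \|\nabla^mu\|_p\le1}\ \int_\Omega e^{\beta|u|^{p'}}dx<\infty
\quad\Longleftrightarrow\quad \beta\le\beta(n,m).
\]
\textit{In particular, $\beta(n,1)=n\omega_{n-1}^{1/(n-1)}$ and $\beta(2m,m)=(4\pi)^m m!$.}
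\medskip

On the whole space the exponential has to be replaced by
\[
\phi(t)=e^t-\sum_{j=0}^{\lceil p\rceil-2}\frac{t^j}{j!},
\]
and the constraint has to contain a term of lower order. The critical inequality on $\R^n$ is due to Ruf \cite{R} and Li--Ruf \cite{LR} for $m=1$, and to Ruf--Sani \cite{RS} for even $m$. Lam and Lu \cite{LL} proved it for odd $m$. For $n=2m$ they also allowed any norm $(\|\nabla^mu\|_2^2+\sum_{j<m}c_j\|\nabla^ju\|_2^2)^{1/2}$ with $c_j>0$. Fontana and Morpurgo \cite{FM2} removed the intermediate derivatives for all $m$ and $n$. A stronger form is the inequality with exact growth. It was discovered by Ibrahim, Masmoudi and Nakanishi \cite{IMN} in the plane and carried to higher orders in \cite{MS1,LTZ,MS2,Q}.

\medskip\noindent\textbf{Theorem B.} \textit{If $u\in W^{m,p}(\R^n)$ and $\|\nabla^mu\|_p\le1$, then}
\[
\int_{\R^n}\frac{\phi(\beta(n,m)|u|^{p'})}{(1+|u|)^{p'}}\,dx\le C(n,m)\|u\|_p^p .
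\]

The integrals estimated in these theorems are unchanged by volume preserving linear maps, whereas $\|\nabla^mu\|_p$ can be made arbitrarily large by such maps. This suggests that a smaller, affine invariant energy should suffice. Let $\nu$ be the uniform probability measure on $S$ and let $\partial_\xi=\xi\cdot\nabla$. For $0\neq u\in W^{m,p}(\R^n)$ set
\begin{equation}\label{E}
\E(u)=\kappa\Big(\int_S\|\partial_\xi^mu\|_p^{-p}\,d\nu(\xi)\Big)^{-1/p},
\qquad \kappa=\Big(\int_S|\xi_1|^n\,d\nu\Big)^{-1/p},
\end{equation}
and let $\E(0)=0$. For $m=1$ this is the affine energy of Zhang \cite{Z} and Lutwak--Yang--Zhang \cite{LYZ}. Up to normalization, the energies of higher order were introduced by Bullion-Gauthier \cite{BG1,BG2}, who proved the corresponding Sobolev inequalities below the critical exponent and studied their extremals. We have $\E(u\circ A)=\E(u)$ for every $A\in GL(n)$. Jensen's inequality gives
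\begin{equation}\label{jensen}
\E(u)\le\kappa\Big(\int_S\|\partial_\xi^mu\|_p^{p}\,d\nu(\xi)\Big)^{1/p},
\end{equation}
and the right side equals $\|\nabla^mu\|_p$ if $m=1$ or $n=2m$. For first derivatives, Cianchi, Lutwak, Yang and Zhang \cite{CLYZ} showed that Moser's exponent survives the passage to $\E$.

\medskip\noindent\textbf{Theorem C.} \textit{Let $m=1$. If $u\in W^{1,n}(\R^n)$ vanishes outside a set $\Omega$ of finite measure and $\E(u)\le1$, then $\int_\Omega e^{\beta(n,1)|u|^{n/(n-1)}}dx\le C(n)|\Omega|$.}
\medskip

Versions on unbounded domains can be found in \cite{LLT,DLL}. Theorem C rests on an affine P\'olya--Szeg\H{o} principle, which is a first order tool. To our knowledge the following question has remained open: \textbf{is there a sharp affine Adams inequality when $m\ge2$?}

We answer it affirmatively for every $m<n$. To describe the exponent, let $\LL$ be the class of logarithmic singularities
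\[
\LL=\{v\in W^{m,p}_{loc}(\R^n\setminus\{0\}):\ v(tx)=v(x)-\log t\ \text{ for all }t>0\}.
\]
For $v\in\LL$ put $J_v(\xi)=\int_S|\partial_\xi^mv(\theta)|^p\,d\theta$, where $d\theta$ is surface measure. Define
\begin{equation}\label{mu}
\mu(n,m)=\inf_{v\in\LL}\kappa^p\Big(\int_S\frac{d\nu}{J_v}\Big)^{-1},
\qquad \alpha(n,m)=n\,\mu(n,m)^{\frac m{n-m}} .
\end{equation}
We shall see that this infimum is positive and is attained. Our first main result is the affine form of Theorem B.

\begin{theorem}\label{T1}
Let $1\le m<n$. For all $u\in W^{m,p}(\R^n)$ with $\E(u)\le1$,
\[
\int_{\R^n}\frac{\phi(\alpha(n,m)|u|^{p'})}{(1+|u|)^{p'}}\,dx\le C(n,m)\|u\|_p^p .
\]
The inequality fails if $\alpha(n,m)$ is replaced by a larger number. It also fails if the power $p'$ in the denominator is replaced by a smaller one.
\end{theorem}

It implies the affine counterpart of the inequalities in \cite{RS,LL,FM2}.

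\begin{theorem}\label{T2}
Let $1\le m<n$ and $\tau>0$. Then
\[
\sup_{u\in W^{m,p}(\R^n),\ \E(u)^p+\tau\|u\|_p^p\le1}\ \int_{\R^n}\phi\big(\alpha(n,m)|u|^{p'}\big)dx\le\frac{C(n,m)}\tau .
\]
With any larger exponent the supremum is infinite.
\end{theorem}

On sets of finite measure the constant depends only on the ratio $n/m$.

\begin{theorem}\label{T3}
Let $1\le m<n$ and let $\Omega\subset\R^n$ have finite measure. If $u\in W^{m,p}(\R^n)$ vanishes a.e.\ outside $\Omega$ and $\E(u)\le1$, then
\[
\int_\Omega e^{\alpha(n,m)|u|^{p'}}dx\le C(p)|\Omega| .
\]
If $\Omega$ is open and nonempty, no larger exponent is admissible, even for $u\in W_0^{m,p}(\Omega)$.
\end{theorem}

Theorems A, C and \ref{T3} show that $\alpha(n,1)=\beta(n,1)$. Our second main result solves the minimum problem \eqref{mu} when $n=2m$.

\begin{theorem}\label{T4}
For every $m\ge1$,
\[
\alpha(2m,m)=\beta(2m,m)=(4\pi)^m m! .
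\]
The minimizers in \eqref{mu} are then exactly the functions $c-\log|Ax|$ with $c\in\R$ and $A\in GL(2m)$.
\end{theorem}

\begin{corollary}\label{Cor}
For every $m\ge1$ and $\tau>0$,
\[
\sup_{u\in W^{m,2}(\R^{2m}),\ \E(u)^2+\tau\|u\|_2^2\le1}\ \int_{\R^{2m}}\big(e^{\beta(2m,m)u^2}-1\big)dx<\infty .
\]
If $u\in W^{m,2}(\R^{2m})$ vanishes outside $\Omega$ and $\E(u)\le1$, then $\int_\Omega e^{\beta(2m,m)u^2}dx\le C|\Omega|$ with an absolute constant $C$.
\end{corollary}

Since $\E(u)\le\|\nabla^mu\|_2$, these results contain Theorems A and B for $n=2m$, as well as Theorems 1.2--1.4 of \cite{LL}. For $m\ge2$ they say more than the Euclidean inequalities do in the best linear coordinates; see Remark \ref{strict}.

When $m\ge2$ and $n\ne2m$, we have not been able to evaluate $\alpha(n,m)$. We do not know whether $-\log|x|$ is still a minimizer in \eqref{mu}, although Remark \ref{two} determines $\alpha(n,2)$ up to a factor $1+O(1/n)$. A closed formula is available in all cases if the average over directions is replaced by a maximum. Define the affine invariant energy
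\[
\F(u)=\inf_K\Big\|\max_{\xi\in K}|\partial_\xi^mu|\Big\|_p ,
\]
where $K$ runs over the origin symmetric convex bodies of volume $\sigma_n$.

\begin{theorem}\label{T5}
For all $1\le m<n$, Theorems \ref{T1}, \ref{T2} and \ref{T3}, including their sharpness assertions, hold with $\E$ replaced by $\F$ and $\alpha(n,m)$ replaced by
\[
n\,\omega_{n-1}^{\frac m{n-m}}\,\big((m-1)!\big)^{\frac n{n-m}} .
\]
\end{theorem}

The proofs begin by writing $\E(u)$ as an anisotropic norm of the derivatives, with an anisotropy that depends on $u$. This device is known for affine inequalities of order at most one \cite{HJM,HL}. We then need a critical Adams inequality for an arbitrary norm on the derivatives of order $m$, with uniform constants. The sharp exponent for the Euclidean tensor norm was found by Shafrir and Spector \cite{SS}, and Fontana and Morpurgo \cite{FM1,FM2} treated general kernels and elliptic operators. In our setting the optimal kernel is not explicit, and we use no regularity of it. We obtain it by duality on the sphere and truncate it at a radius that depends on the level being estimated. The geometric input for Theorem \ref{T4} is the Lutwak--Zhang inequality \cite{LZ}, applied on the Fourier side.

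Section 2 collects the properties of the affine energy and shows that \eqref{mu} has a minimizer. Section 3 proves the Adams inequalities for an arbitrary norm. Theorems \ref{T1}--\ref{T3} are proved in Section 4, Theorem \ref{T4} in Section 5, and Theorem \ref{T5} in Section 6.

\section{Preliminaries}

Let $\PP$ be the space of real homogeneous polynomials of degree $m$ on $\R^n$. We regard the full derivative $D^mu(x)$ as the element $\xi\mapsto\partial_\xi^mu(x)$ of $\PP$. We write $B_R=\{|x|<R\}$ and fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$. The decreasing rearrangement of $|f|$ is denoted by $f^*$.

Every $v\in\LL$ has the form $v(x)=-\log|x|+g(x/|x|)$ with $g\in W^{m,p}(S)$. The function $g$ is continuous, because $mp>n-1$. The derivative $D^mv$ is homogeneous of degree $-m$, and
\begin{equation}\label{rad}
D^mv(\theta)(\theta)=(-1)^m(m-1)!\qquad\text{for a.e. }\theta\in S .
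\end{equation}

For $0\ne u\in W^{m,p}(\R^n)$ put $I_u(\xi)=\|\partial_\xi^mu\|_p^p$. Both $I_u$ and $J_v$ are continuous, even and homogeneous of degree $n$. They are positive for $\xi\ne0$. Otherwise $u$ or $v$ would be a polynomial on almost every line parallel to $\xi$, which is incompatible with $0\neq u\in L^p$, respectively with $v=-\log|x|+O(1)$.

For any function $I$ with these properties, set
\[
H(I)=\kappa^p\Big(\int_S\frac{d\nu}{I}\Big)^{-1}=\frac{\kappa^p\sigma_n}{|\{I\le1\}|}.
\]
Thus $\E(u)^p=H(I_u)$ and $\mu(n,m)=\inf_{\LL}H(J_v)$. For $A\in GL(n)$ we have
\begin{equation}\label{cov}
I_{u\circ A}=|\det A|^{-1}I_u\circ A,\qquad J_{v\circ A}=|\det A|^{-1}J_v\circ A .
\end{equation}
To see the second identity, note that $J_v(\xi)=\int_{eE\setminus E}|\partial^m_\xi v|^pdx$ for every centered ellipsoid $E$. Hence $H(I_u)$ and $H(J_v)$ are invariant under $GL(n)$, and in particular under dilations.

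By a \emph{weight} we mean an even, positive, continuous function $a$ on $S$ with $\int a\,d\nu=1$. Each weight defines a norm on $\PP$,
\[
N_a(P)=\kappa\Big(\int_Sa^2|P|^p\,d\nu\Big)^{1/p}.
\]
We write $N_1$ when $a\equiv1$.

\begin{lemma}\label{weights}
For $0\ne u\in W^{m,p}(\R^n)$ and $v\in\LL$,
\[
\E(u)=\min_a\|N_a(D^mu)\|_p,\qquad H(J_v)=\min_a\int_SN_a(D^mv)^p\,d\theta .
\]
The minima are attained at the weights proportional to $1/I_u$ and $1/J_v$, respectively.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $1\le\int a^2I\,d\nu\int I^{-1}d\nu$, with equality when $aI$ is constant. Now apply Fubini's theorem.
\end{proof}

Our test functions are truncated logarithmic singularities.

\begin{lemma}\label{test}
For $v\in\LL$ and $L\ge1$, let
\[
u_L(x)=\chi(x)\big[(1-\chi(e^Lx))\,v(x)+\chi(e^Lx)\,L\big].
\]
Then $u_L\in W^{m,p}(\R^n)$ has compact support in $B_2$, equals $L$ on $B_{e^{-L}}$, and satisfies $\|u_L\|_p=O(1)$ as $L\to\infty$. For every norm $N$ on $\PP$,
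\[
\|N(D^mu_L)\|_p^p=L\int_SN(D^mv)^pd\theta+O(1).
\]
Moreover, $I_{u_L}=LJ_v+O(1)$ uniformly on $S$, and $\E(u_L)^p=L\,H(J_v)+O(1)$.
\end{lemma}

\begin{proof}
We have $|u_L|\le C+|\log|x||$, and $u_L=v$ for $2e^{-L}<|x|<1$. This annulus gives the main terms. On $B_{2e^{-L}}$ we have $u_L(x)=L+((1-\chi)v)(e^Lx)$, and outside $B_1$ we have $u_L=\chi v$. Since $mp=n$, the contributions of these two regions do not depend on $L$. The last assertion follows because $\min_SJ_v>0$.
\end{proof}

After a linear change of variables, all directions carry comparable energy. A statement of this kind for Sobolev functions appears in \cite{BG1}. We include a proof that also covers $\LL$.

\begin{lemma}\label{position}
There is $C_0=C_0(n,m)$ such that every $0\ne u\in W^{m,p}(\R^n)$ admits $A$ with $|\det A|=1$ and $\max_SI_{u\circ A}\le C_0\min_SI_{u\circ A}$. The same holds for $J_v$, $v\in\LL$.
\end{lemma}

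\begin{proof}
For a multi-index $\gamma$ of length $m$,
\[
\eta^\gamma=\sum_{i=1}^n\frac{\eta^\gamma\eta_i^m}{\eta_1^{2m}+\dots+\eta_n^{2m}}\;\eta_i^m .
\]
The fractions are smooth away from the origin and homogeneous of degree zero. Mikhlin's multiplier theorem therefore gives
\begin{equation}\label{mikhlin}
I_u(\xi)\le C|\xi|^n\sum_{i=1}^nI_u(e_i).
\end{equation}
Applying this to $u_L$ and letting $L\to\infty$, we obtain \eqref{mikhlin} for $J_v$ as well.

Let $I$ be $I_u$ or $J_v$. Among the matrices whose columns lie in the compact set $\{I\le1\}$, choose $A$ with the largest $|\det A|$. Then $I(Ae_i)\le1$. By Cramer's rule, $\{I\circ A\le1\}\subset[-1,1]^n$, so $I\circ A\ge n^{-n/2}$ on $S$. By \eqref{cov}, the function $I\circ A$ satisfies \eqref{mikhlin}, so $I\circ A\le C$ on $S$. It remains to multiply $A$ by a scalar.
\end{proof}

\begin{lemma}\label{attain}
The infimum $\mu(n,m)$ is positive and is attained.
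\end{lemma}

\begin{proof}
Let $v_j$ be a minimizing sequence. By Lemma \ref{position} we may assume $\max_SJ_{v_j}\le C_0\min_SJ_{v_j}$. By \eqref{rad} and the equivalence of norms on $\PP$, we have $\int J_{v_j}d\nu\ge c>0$. Hence $\mu(n,m)>0$, and $C^{-1}\le J_{v_j}\le C$ on $S$.

In particular $D^mv_j$ is bounded in $L^p(B_e\setminus B_1)$. Euler's identity gives $|D^iv_j|\le C|x||D^{i+1}v_j|$ for $1\le i<m$. After subtracting constants and using Poincar\'e's inequality, we find that $v_j$ is bounded in $W^{m,p}_{loc}(\R^n\setminus\{0\})$. A subsequence converges weakly to some $v\in\LL$, and $J_v\le\liminf J_{v_j}$ pointwise. Since the functions $1/J_{v_j}$ are uniformly bounded on $S$, Fatou's lemma gives
\[
\int_S J_v^{-1}d\nu\ge\limsup_{j\to\infty}\int_S J_{v_j}^{-1}d\nu .
\]
Thus $v$ is a minimizer.
\end{proof}

Finally, we record two known results. The first is O'Neil's lemma \cite{ON}.

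\begin{lemma}\label{oneil}
For nonnegative measurable $k,h$ on $\R^n$ and $t>0$,
\[
(k*h)^*(t)\le\frac1t\int_0^tk^*\int_0^th^*+\int_t^\infty k^*h^* .
\]
\end{lemma}

The second is the inequality of Lutwak and Zhang \cite{LZ}.

\begin{lemma}\label{lz}
Let $1\le q<\infty$, and let $K\subset\R^n$ be a star body about the origin with positive continuous radial function and $|K|=\sigma_n$. Then
\[
\Big|\Big\{\eta:\ \int_K|x\cdot\eta|^qdx\le\int_{B_1}|x_1|^qdx\Big\}\Big|\le\sigma_n ,
\]
with equality if and only if $K$ is an ellipsoid centered at the origin.
\end{lemma}

\section{Adams inequalities for an arbitrary norm}

In this section $N$ is any norm on $\PP$, and $N^*$ is the dual norm on $\PP^*$. We let $\Lambda\ge1$ be a number with $\Lambda^{-1}N_1\le N\le\Lambda N_1$. Put
\[
\mu_N=\inf_{v\in\LL}\int_SN(D^mv)^pd\theta,\qquad \alpha_N=n\,\mu_N^{1/(p-1)} .
\]
By \eqref{rad} and the choice $v=-\log|x|$, these numbers lie between positive constants depending only on $n,m,\Lambda$. Our goal is the following result.

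\begin{proposition}\label{main}
Let $u\in W^{m,p}(\R^n)$ and $\|N(D^mu)\|_p\le1$.
\begin{itemize}
\item[(i)] If $u=0$ a.e.\ outside a set $\Omega$ of finite measure, then
\[
\int_\Omega e^{\alpha_N|u|^{p'}}dx\le C(p)|\Omega| .
\]
\item[(ii)] With no assumption on the support,
\[
\int_{\R^n}\frac{\phi(\alpha_N|u|^{p'})}{(1+|u|)^{p'}}dx\le C(n,m,\Lambda)\|u\|_p^p .
\]
\end{itemize}
\end{proposition}

We first construct a kernel adapted to $N$.

\begin{lemma}\label{kernel}
There is a measurable map $G:\R^n\setminus\{0\}\to\PP^*$, homogeneous of degree $m-n$, such that $\int_SN^*(G)^{p'}d\theta\le n/\alpha_N$ and
\begin{equation}\label{rep}
u(0)=\int_{\R^n}\langle G(y),D^mu(y)\rangle\,dy\qquad\text{for all }u\in C_c^\infty(\R^n).
\end{equation}
\end{lemma}

\begin{proof}
Let $V$ be the vector space of all $v\in C^\infty(\R^n\setminus\{0\})$ for which $c(v):=-x\cdot\nabla v$ is constant. If $c(v)\ne0$, then $v/c(v)\in\LL$. Hence
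\[
|c(v)|\le\mu_N^{-1/p}\|N(D^mv)\|_{L^p(S)}\qquad(v\in V).
\]
By the Hahn--Banach theorem there is $G\in L^{p'}(S;\PP^*)$ such that
\[
\int_SN^*(G)^{p'}d\theta\le\mu_N^{-p'/p}=\frac n{\alpha_N},\qquad
c(v)=\int_S\langle G,D^mv\rangle\,d\theta\quad(v\in V).
\]
Extend $G$ by homogeneity. Given $u\in C_c^\infty(\R^n)$, set
\[
v(x)=\int_0^\infty\big(u(tx)-u(0)\mathbf 1_{(0,1)}(t)\big)\frac{dt}t,\qquad x\ne0 .
\]
Differentiation under the integral sign shows that $v\in V$, that $c(v)=u(0)$, and that $D^mv(\theta)=\int_0^\infty t^{m-1}D^mu(t\theta)\,dt$. The identity for $c(v)$ is now \eqref{rep} in polar coordinates.
\end{proof}

Let $k=N^*(G)$. By homogeneity, $|\{k>\lambda\}|=\frac1n\lambda^{-p'}\int_Sk^{p'}d\theta$. Therefore
\begin{equation}\label{kstar}
k^*(t)\le(\alpha_Nt)^{-1/p'} .
\end{equation}
The tail of $k$ is not in $L^{p'}$, so on the whole space we have to truncate it.

\begin{lemma}\label{trunc}
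There are kernels $k_R\ge0$, $R>0$, and a constant $C=C(n,m,\Lambda)$ such that
\begin{equation}\label{kR}
k_R^*(t)\le Ct^{-1/p'},\qquad \alpha_N\int_t^\infty(k_R^*)^{p'}\le\log^+\frac{R^n}t+C\qquad(t>0),
\end{equation}
and such that, for $u\in W^{m,p}(\R^n)$ and $h=N(D^mu)$,
\begin{equation}\label{point}
|u(x)|\le\int_{\R^n} k_R(y)h(x+y)\,dy+CR^{-m}\|u\|_p\qquad\text{a.e.}
\end{equation}
Moreover, $|u(x)|\le\int k(y)h(x+y)\,dy$ a.e.
\end{lemma}

\begin{proof}
Let $u\in C_c^\infty(\R^n)$ and $Z=B_2\setminus\overline{B_1}$. Formula \eqref{rep}, applied to $\chi u$, reads
\[
u(0)=\int_{B_1}\langle G,D^mu\rangle\,dy+\int_Z\langle G,D^m(\chi u)\rangle\,dy .
\]
The last integral is linear in $u$. By H\"older's inequality and interpolation of the intermediate derivatives on $Z$, its modulus is at most $C(\|h\|_{L^p(Z)}+\|u\|_{L^p(Z)})$. By the Hahn--Banach theorem it can be written as
\[
\int_Z\langle G_1,D^mu\rangle\,dy+\int_Zg\,u\,dy,
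\]
where $G_1$ and $g$ do not depend on $u$ and $\|N^*(G_1)\|_{L^{p'}(Z)}+\|g\|_{L^{p'}(Z)}\le C$. Define
\[
k_1=k\mathbf 1_{B_1}+N^*(G_1)\mathbf 1_Z,\qquad k_R(y)=R^{m-n}k_1(y/R).
\]
Applying the resulting identity to $y\mapsto u(x+Ry)$ gives \eqref{point}. Since $k_R\in L^1$, the estimate extends to $W^{m,p}(\R^n)$ by density.

The kernel $k_R$ equals $k$ on $B_R$, and its $L^{p'}$ norm outside $B_R$ is at most $C$. Since $h\in L^p$, letting $R\to\infty$ through the integers in \eqref{point} gives the last assertion.

By scaling, it is enough to prove \eqref{kR} for $R=1$. The first bound follows from \eqref{kstar} and Chebyshev's inequality. For the second, choose $r$ with $|B_r|=t$. Then
\[
\int_t^\infty(k_1^*)^{p'}\le\int_{|y|>r}k_1^{p'}dy\le\frac n{\alpha_N}\log^+\frac1r+C
=\frac1{\alpha_N}\log^+\frac{\sigma_n}t+C .\qedhere
\]
\end{proof}

The next lemma is a variant of Lemma 1 in \cite{A}, and its proof follows the Adams--Garsia scheme. The additional function $\ell$ lets the truncation radius vary with the level.

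\begin{lemma}\label{oned}
Let $b\ge1$. Let $U,T,\ell$ be nonnegative measurable functions on $[1,\infty)$ with $T\le1$ and $\ell(s)\le s$. Suppose that for all $1\le r\le s$,
\begin{equation}\label{hyp}
\begin{split}
U(s)\le{}&(r+\ell(s)+b)^{1/p'}(1-T(r))^{1/p}\\
&+b(1+s-r)^{1/p'}T(r)^{1/p}+bs^{-1/p}.
\end{split}
\end{equation}
Then $F(s)=s+\ell(s)-U(s)^{p'}$ satisfies $F\ge-C$ and $\int_1^\infty e^{-F}ds\le C$, where $C=C(p,b)$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $p$ and $b$. Take $r=s$ in \eqref{hyp} and write $T^{1/p}=2^{1/p}(T/2)^{1/p}$. H\"older's inequality for a sum of three terms gives
\[
U(s)^{p'}\le(s+\ell(s)+C)\Big(1-\frac{T(s)}2+\frac1s\Big)^{p'-1}.
\]
On $[\frac12,2]$ the derivative of $z^{p'-1}$ lies between two positive constants. So the last factor is at most $1-cT(s)+C/s$. Since $\ell(s)\le s$, we obtain
\begin{equation}\label{low}
F(s)\ge c\,s\,T(s)-C .
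\end{equation}

It now suffices to show that $E_\lambda=\{F\le\lambda\}$ has measure at most $C\lambda$ for $\lambda\ge1$. Let $r<s$ be points of $E_\lambda$ with $\delta=s-r\ge2(\lambda+b)$. Put $Y=r+\ell(s)+b$. Then $U(s)^{p'}\ge Y+\delta/2$ and $Y+\delta/2\le3bs$. By concavity,
\[
U(s)-Y^{1/p'}\ge\frac\delta{2p'}\Big(Y+\frac\delta2\Big)^{-1/p}\ge c\,\delta s^{-1/p}.
\]
On the other hand, \eqref{low} gives $T(r)\le C\lambda/r$. Hence, by \eqref{hyp},
\[
U(s)-Y^{1/p'}\le C\delta^{1/p'}(\lambda/r)^{1/p}.
\]
The two estimates yield $\delta\le C_1\lambda s/r=C_1\lambda(1+\delta/r)$. If $r\ge2C_1\lambda$, it follows that $\delta\le2C_1\lambda$. Thus $E_\lambda\cap[2C_1\lambda,\infty)$ has diameter at most $C\lambda$, and so $|E_\lambda|\le C\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
We may assume $u\ne0$. The hypothesis is invariant under dilations, and the two sides of each conclusion scale in the same way. Let $h=N(D^mu)$ and
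\[
U(s)=\alpha_N^{1/p'}u^*(e^{-s}),\qquad T(s)=\int_0^{e^{-s}}(h^*)^p .
\]
The function $T$ is nonincreasing, and $\int_{e^{-r}}^\infty(h^*)^p\le1-T(r)$. By H\"older's inequality, $\int_0^th^*\le t^{1/p'}T(s)^{1/p}$ for $t=e^{-s}$.

(i) Normalize $|\Omega|=1$. The weak derivatives of $u$ vanish a.e.\ on $\{u=0\}$, so $h^*=0$ on $(1,\infty)$. Combine the last assertion of Lemma \ref{trunc} with Lemma \ref{oneil} and \eqref{kstar}. For $1\le r\le s$ we get
\begin{align*}
U(s)&\le p\,T(s)^{1/p}+\int_{e^{-s}}^1t^{-1/p'}h^*(t)\,dt\\
&\le\big(p+(s-r)^{1/p'}\big)T(r)^{1/p}+r^{1/p'}(1-T(r))^{1/p}.
\end{align*}
This is \eqref{hyp} with $\ell=0$ and $b=p+1$. Since $U\le U(1)\le C(p)$ on $(0,1)$, Lemma \ref{oned} gives
\[
\int_\Omega e^{\alpha_N|u|^{p'}}dx=\int_0^\infty e^{U(s)^{p'}-s}ds\le C(p).
\]

(ii) Normalize $\|u\|_p=1$. For a given $s\ge1$, use \eqref{point} with $R^n=s$, so that $R^{-m}=s^{-1/p}$. Lemma \ref{oneil} and \eqref{kR} give
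\[
U(s)\le C\,T(s)^{1/p}+\alpha_N^{1/p'}\int_{e^{-s}}^\infty k_R^*h^*+Cs^{-1/p}.
\]
Split the integral at $e^{-r}$ and apply H\"older's inequality to both parts. Use the first bound in \eqref{kR} on $(e^{-s},e^{-r})$ and the second on $(e^{-r},\infty)$. The result is \eqref{hyp} with $\ell(s)=\log s$ and $b=b(n,m,\Lambda)$. Therefore
\begin{equation}\label{exact}
\int_1^\infty\frac{e^{U(s)^{p'}-s}}s\,ds\le C .
\end{equation}

Now write the integral in (ii) in terms of $u^*(t)$. For $t\ge1/e$ we have $u^*(t)\le e^{1/p}$. Since $\phi(z)\le Cz^{p-1}$ for bounded $z$, and $p'(p-1)=p$, this range contributes at most $C\|u\|_p^p=C$. For $t=e^{-s}<1/e$, the set where $U(s)^{p'}\le s/2$ contributes at most $\int_1^\infty e^{-s/2}ds$. On the remaining set $(1+u^*)^{p'}\ge cs$, and \eqref{exact} applies.
\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

Write $\mu=\mu(n,m)$ and $\alpha=\alpha(n,m)$. By Lemma \ref{weights},
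\begin{equation}\label{alphaa}
\alpha_{N_a}\ge\alpha\qquad\text{for every weight }a .
\end{equation}
We first prove the three inequalities, for $u\ne0$, and then their sharpness.

\medskip\noindent\textbf{The inequality in Theorem \ref{T3}.} Choose $a$ with $\|N_a(D^mu)\|_p=\E(u)\le1$. Apply Proposition \ref{main}(i), whose constant does not depend on the norm, and use \eqref{alphaa}.

\medskip\noindent\textbf{The inequality in Theorem \ref{T1}.} The statement is invariant under volume preserving linear maps. By Lemma \ref{position} we may therefore assume $\max_SI_u\le C_0\min_SI_u$. The optimal weight in Lemma \ref{weights} then satisfies $C_0^{-1}\le a\le C_0$. Hence Proposition \ref{main}(ii) applies to $N_a$ with $\Lambda=C_0^{2/p}$, which depends only on $n$ and $m$. Since $\phi$ is increasing, \eqref{alphaa} completes the proof.

\medskip\noindent\textbf{The inequality in Theorem \ref{T2}.} As in the Euclidean case \cite{MS1}, this follows from the exact growth inequality. A dilation reduces the claim to $\tau=1$. Put
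\[
\vartheta=\min\{\|u\|_p^p,\tfrac12\},\qquad w=(1-\vartheta)^{-1/p}u .
\]
Then $\E(w)\le1$, $\|w\|_p^p\le4\vartheta$, and $|u|^{p'}\le(1-c\vartheta)|w|^{p'}$ with $c=c(p)>0$. On $\{|u|\ge1\}$ we have $|w|\ge1$, and hence
\[
e^{\alpha|u|^{p'}}\le\frac{e^{\alpha|w|^{p'}}}{c\alpha\vartheta|w|^{p'}}
\le\frac C\vartheta\,\frac{\phi(\alpha|w|^{p'})}{(1+|w|)^{p'}} .
\]
By Theorem \ref{T1}, the integral of the right side is at most $C$. On $\{|u|<1\}$ we use $\phi(\alpha|u|^{p'})\le C|u|^p$.

\medskip\noindent\textbf{Sharpness.} Let $v$ be a minimizer from Lemma \ref{attain}, and let $u_L$ be as in Lemma \ref{test}. Then $\E(u_L)^p\le\mu L+O(1)$ and $\|u_L\|_p=O(1)$. For a sufficiently large constant $M$, the functions $w_L=(\mu L+M)^{-1/p}u_L$ satisfy
\[
\E(w_L)^p+\tau\|w_L\|_p^p\le1,\qquad\|w_L\|_p^p\le C/L .
\]
On the ball $B_{e^{-L}}$, which has volume $\sigma_ne^{-nL}$, they satisfy $\alpha w_L^{p'}=nL+O(1)$. Consequently, for $\beta\ge\alpha$ and $q\in\R$,
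\[
\int_{B_{e^{-L}}}\frac{\phi(\beta w_L^{p'})}{(1+w_L)^q}dx\ge c\,L^{-q/p'}e^{n(\beta/\alpha-1)L}.
\]
If $\beta>\alpha$, the right side tends to infinity. This proves that the exponent is sharp in Theorems \ref{T1} and \ref{T2}. It also does so in Theorem \ref{T3}, after a translation and a dilation that move $B_2$ into $\Omega$. If $\beta=\alpha$ and $q<p'$, the right side divided by $\|w_L\|_p^p$ tends to infinity. So the denominator in Theorem \ref{T1} is optimal. \qed

\section{Proof of Theorem \ref{T4}}

Let $n=2m$, so that $p=2$. Since $\E(u)\le\|\nabla^mu\|_2$, Theorem \ref{T3} and the sharpness in Theorem A give $\alpha(2m,m)\le\beta(2m,m)$.

For the reverse inequality, fix $v\in\LL$ and let $a$ be the weight proportional to $1/J_v$. Let $K$ be the star body with radial function $a^{1/n}$. It is a dilate of $\{J_v\le1\}$, and $|K|=\sigma_n$. In polar coordinates,
\[
Q(\eta):=\kappa^2\int_Sa(\xi)^2(\xi\cdot\eta)^{2m}d\nu(\xi)
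=\frac{\int_K|x\cdot\eta|^ndx}{\int_{B_1}|x_1|^ndx}.
\]
The function $Q$ is homogeneous of degree $n$ and positive away from the origin. Lemma \ref{lz} with $q=n$ gives
\begin{equation}\label{Q}
\int_S\frac{d\theta}{Q(\theta)}=n\,|\{Q\le1\}|\le\omega_{n-1},
\end{equation}
with equality only if $K$ is a centered ellipsoid.

Write $\hat u(\eta)=\int e^{-ix\cdot\eta}u\,dx$. By Plancherel's theorem and Lemmas \ref{weights} and \ref{test},
\[
(2\pi)^{-n}\int_{\R^n} Q|\hat u_L|^2d\eta=\|N_a(D^mu_L)\|_2^2=L\,H(J_v)+O(1).
\]
Let $\psi\in C_c^\infty(B_1)$ be radial and nonnegative, with $\int\psi=1$. Since $u_L=L$ on $B_{e^{-L}}$,
\[
L=(2\pi)^{-n}\int_{\R^n}\hat u_L(\eta)\,\hat\psi(e^{-L}\eta)\,d\eta .
\]
The region $|\eta|<1$ contributes $O(\|u_L\|_2)=O(1)$. Because $\hat\psi$ is radial, rapidly decreasing and bounded by one,
\[
\int_{|\eta|>1}\frac{|\hat\psi(e^{-L}\eta)|^2}{Q(\eta)}\,d\eta\le(L+C)\int_S\frac{d\theta}Q .
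\]
Apply the Cauchy--Schwarz inequality on $|\eta|>1$, divide by $L$, and let $L\to\infty$. With \eqref{Q} we obtain
\begin{equation}\label{chain}
1\le(2\pi)^{-n}H(J_v)\int_S\frac{d\theta}Q\le(2\pi)^{-n}\omega_{n-1}H(J_v).
\end{equation}
Since $v$ was arbitrary and $\sigma_{2m}=\pi^m/m!$,
\[
\alpha(2m,m)=n\,\mu(2m,m)\ge\frac{(2\pi)^n}{\sigma_n}=(4\pi)^m m!=\beta(2m,m).
\]

Now let $v$ be a minimizer. Then equality holds throughout \eqref{chain}, so $K$ is an ellipsoid. By \eqref{cov}, after a linear change of variables $J_v$ is constant on $S$. Lemma \ref{weights} then shows that $v$ minimizes $\int_SN_1(D^mv)^2d\theta$ over the convex set $\LL$.

This functional is rotation invariant and strictly convex in $D^mv$. Hence $D^m(v\circ O-v)=0$ for every orthogonal map $O$. The difference $v\circ O-v$ is homogeneous of degree zero, so Euler's identity shows that it is constant. Its mean on $S$ is zero, so it vanishes. Thus $v=c-\log|x|$ in the new coordinates.

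Conversely, a minimizer exists by Lemma \ref{attain}. By affine invariance, every function $c-\log|Ax|$ is then a minimizer. \qed

\medskip
Corollary \ref{Cor} follows from Theorems \ref{T2}, \ref{T3} and \ref{T4}.

\begin{remark}\label{strict}
Let $n=2m$ and $u\ne0$. For $A\in SL(n)$ we have $\|\nabla^m(u\circ A)\|_2^2=\kappa^2\int_S I_u(A\xi)\,d\nu$. This tends to infinity with $A$, so it attains its minimum. By the equality case of \eqref{jensen},
\[
\E(u)<\min_{A\in SL(n)}\|\nabla^m(u\circ A)\|_2
\]
unless $\{I_u\le1\}$ is an ellipsoid. For $m=1$ it always is one. For $m\ge2$ it need not be: if $\hat u$ is concentrated near the points $\pm e_1,\dots,\pm e_n$ with equal masses, then $I_u$ is close to a multiple of $\sum_i\xi_i^{2m}$.
\end{remark}

\begin{remark}\label{two}
For $m=2$ and every $n\ge3$,
\[
\Big(1-\frac2n\Big)^{\frac n{n-2}}\le\frac{\alpha(n,2)}{n(\kappa^p\omega_{n-1})^{\frac2{n-2}}}\le1 .
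\]
The upper bound comes from $v=-\log|x|$, for which $|\partial_\xi^2v(\theta)|\le1$ when $\xi,\theta\in S$.

For the lower bound, take $v\in\LL$ and define $a$ and $K$ as above. After a linear change of variables, the inertia matrix of $K$ is a multiple of the identity. Then $\int_S a^{1+2/n}\xi\otimes\xi\,d\nu=\frac\lambda n\,\mathrm{Id}$, where $\lambda=\int_S a^{1+2/n}d\nu\ge1$. Jensen's inequality for the probability measure $a\,d\nu$ gives $N_a(D^2v)\ge\frac\kappa n|\Delta v|$. The mean of $\Delta v$ on $S$ is $2-n$, so $H(J_v)\ge\kappa^p\omega_{n-1}(1-\frac2n)^p$.
\end{remark}

\section{Proof of Theorem \ref{T5}}

Let $K$ be an origin symmetric convex body of volume $\sigma_n$, with radial function $\rho$. Consider the norm $M_K(P)=\max_K|P|$ on $\PP$. For $v\in\LL$, evaluate $D^mv(\theta)$ at the point $\rho(\theta)\theta\in K$. By \eqref{rad},
\[
\int_SM_K(D^mv)^pd\theta\ge((m-1)!)^p\int_S\rho^nd\theta=((m-1)!)^p\,\omega_{n-1}=:\mu_0 .
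\]
Thus $\alpha_{M_K}\ge n\mu_0^{1/(p-1)}$, which is the exponent in the theorem.

By John's theorem there is $A\in SL(n)$ such that $A^{-1}K$ lies between two centered balls whose radii depend only on $n$. Moreover,
\[
M_{A^{-1}K}(D^m(u\circ A))=M_K(D^mu)\circ A .
\]
Hence Proposition \ref{main} gives the inequalities of Theorems \ref{T1} and \ref{T3} under the condition $\|M_K(D^mu)\|_p\le1$, with constants independent of $K$. If $\F(u)\le1$ and $0<t<1$, then $tu$ satisfies this condition for some $K$. We let $t\to1$ and use Fatou's lemma. The inequality of Theorem \ref{T2} follows as in Section 4, since that argument uses only the homogeneity and the dilation invariance of the energy.

For sharpness, take $v=-\log|x|$. Given $\xi,\theta\in S$, identify a plane through the origin containing both of them with $\mathbb C$. On this plane $v=-\operatorname{Re}\log z$, so $|\partial_\xi^mv(\theta)|\le(m-1)!$. Lemma \ref{test} with $N=M_{\overline{B_1}}$ now gives $\F(u_L)^p\le\mu_0L+O(1)$. The sharpness argument of Section 4 therefore applies with $\mu_0$ in place of $\mu$. \qed

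\begin{thebibliography}{99}

\bibitem{A} D. R. Adams, \emph{A sharp inequality of J. Moser for higher order derivatives}, Ann. of Math. (2) 128 (1988), 385--398.

\bibitem{BG1} T. Bullion-Gauthier, \emph{Higher-order affine Sobolev inequalities}, preprint, 2025.

\bibitem{BG2} T. Bullion-Gauthier, \emph{Existence of extremal functions in higher-order affine Sobolev inequalities}, arXiv:2604.00640.

\bibitem{CLYZ} A. Cianchi, E. Lutwak, D. Yang and G. Zhang, \emph{Affine Moser--Trudinger and Morrey--Sobolev inequalities}, Calc. Var. Partial Differential Equations 36 (2009), 419--436.

\bibitem{DLL} N. T. Duy, N. Lam and P. Le, \emph{Sharp affine Trudinger--Moser inequalities: a new argument}, Canad. Math. Bull. 64 (2021).

\bibitem{FM1} L. Fontana and C. Morpurgo, \emph{Adams inequalities on measure spaces}, Adv. Math. 226 (2011), 5066--5119.

\bibitem{FM2} L. Fontana and C. Morpurgo, \emph{Sharp exponential integrability for critical Riesz potentials and fractional Laplacians on $\R^n$}, Nonlinear Anal. 167 (2018), 85--122.

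\bibitem{HJM} J. Haddad, C. H. Jim\'enez and M. Montenegro, \emph{Sharp affine Sobolev type inequalities via the $L_p$ Busemann--Petty centroid inequality}, J. Funct. Anal. 271 (2016), 454--473.

\bibitem{HL} J. Haddad and M. Ludwig, \emph{Affine fractional $L^p$ Sobolev inequalities}, Math. Ann. 388 (2024), 1091--1115.

\bibitem{IMN} S. Ibrahim, N. Masmoudi and K. Nakanishi, \emph{Trudinger--Moser inequality on the whole plane with the exact growth condition}, J. Eur. Math. Soc. 17 (2015), 819--835.

\bibitem{LL} N. Lam and G. Lu, \emph{Sharp Adams type inequalities in Sobolev spaces $W^{m,\frac nm}(\R^n)$ for arbitrary integer $m$}, J. Differential Equations 253 (2012), 1143--1171.

\bibitem{LLT} N. Lam, G. Lu and H. Tang, \emph{Sharp affine and improved Moser--Trudinger--Adams type inequalities on unbounded domains in the spirit of Lions}, J. Geom. Anal. 27 (2017), 300--334.

\bibitem{LR} Y. Li and B. Ruf, \emph{A sharp Trudinger--Moser type inequality for unbounded domains in $\R^n$}, Indiana Univ. Math. J. 57 (2008), 451--480.

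\bibitem{LTZ} G. Lu, H. Tang and M. Zhu, \emph{Best constants for Adams' inequalities with the exact growth condition in $\R^n$}, Adv. Nonlinear Stud. 15 (2015), 763--788.

\bibitem{LYZ} E. Lutwak, D. Yang and G. Zhang, \emph{Sharp affine $L_p$ Sobolev inequalities}, J. Differential Geom. 62 (2002), 17--38.

\bibitem{LZ} E. Lutwak and G. Zhang, \emph{Blaschke--Santal\'o inequalities}, J. Differential Geom. 47 (1997), 1--16.

\bibitem{MS1} N. Masmoudi and F. Sani, \emph{Adams' inequality with the exact growth condition in $\R^4$}, Comm. Pure Appl. Math. 67 (2014), 1307--1335.

\bibitem{MS2} N. Masmoudi and F. Sani, \emph{Higher order Adams' inequality with the exact growth condition}, Commun. Contemp. Math. 20 (2018), 1750072.

\bibitem{Mo} J. Moser, \emph{A sharp form of an inequality by N. Trudinger}, Indiana Univ. Math. J. 20 (1971), 1077--1092.

\bibitem{ON} R. O'Neil, \emph{Convolution operators and $L(p,q)$ spaces}, Duke Math. J. 30 (1963), 129--142.

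\bibitem{Q} L. Qin, \emph{Adams inequalities with exact growth condition for Riesz-like potentials on $\R^n$}, Adv. Math. 397 (2022), 108195.

\bibitem{R} B. Ruf, \emph{A sharp Trudinger--Moser type inequality for unbounded domains in $\R^2$}, J. Funct. Anal. 219 (2005), 340--367.

\bibitem{RS} B. Ruf and F. Sani, \emph{Sharp Adams-type inequalities in $\R^n$}, Trans. Amer. Math. Soc. 365 (2013), 645--670.

\bibitem{SS} I. Shafrir and D. Spector, \emph{Best constants for two families of higher order critical Sobolev embeddings}, Nonlinear Anal. 177 (2018), 753--769.

\bibitem{Tru} N. S. Trudinger, \emph{On imbeddings into Orlicz spaces and some applications}, J. Math. Mech. 17 (1967), 473--483.

\bibitem{Z} G. Zhang, \emph{The affine Sobolev inequality}, J. Differential Geom. 53 (1999), 183--202.

\end{thebibliography}
\end{document}
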